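\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hf{\mathcal{F}}
\def\hk{\mathcal{K}}
\def\hl{\mathcal{L}}
\def\hm{\mathcal{M}}
\def\hp{\mathcal{P}}
\def\hq{\mathcal{Q}}
\def\hs{\mathcal{S}}
\def\hht{\mathcal{T}}
\def\hu{\mathcal{U}}
\def\hw{\mathcal{W}}
\def\hx{\mathcal{X}}

\title{\bf\Large Sharp stability for triangle-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

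\begin{abstract}
A family $\hf\subset\binom{[n]}{k}$ is triangle-free if any three pairwise intersecting members have a common element. It is non-trivial if no element lies in all its members. Frankl and Wang proved that a non-trivial triangle-free family satisfies $|\hf|\leq \binom{n-2}{k-2}+\binom{n-k-1}{k-1}+1$ when $k\geq 7$ and $n\geq 12k^2$. They conjectured that $n\geq 3k-3\geq 6$ is enough.

We prove this conjecture and show that the extremal family is unique. Both facts follow from a stronger result: the bound holds for all $n\geq 2k\geq 6$ as soon as the triangle-free family has two disjoint members. This also determines the largest non-trivial Helly family for all $n\geq 2k\geq 6$.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\binom{[n]}{k}$ be the set of its $k$-element subsets. We call $\hf\subset\binom{[n]}{k}$ a {\it $k$-graph} and its members {\it edges}. A family is {\it intersecting} if no two of its members are disjoint. It is a {\it star} if some vertex lies in all its members, and {\it non-trivial} otherwise. Our starting point is the Erd\H{o}s--Ko--Rado Theorem.

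\begin{thm}[\cite{EKR}]\label{thm-ekr}
If $n\geq 2k$, then an intersecting family $\hf\subset\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ edges.
\end{thm}

A {\it triangle} consists of three pairwise intersecting sets with no common element. Erd\H{o}s \cite{E} asked whether forbidding triangles leads to the same bound. After partial results, notably those of Frankl \cite{F76,F81}, the question was settled by Mubayi and Verstra\"{e}te.

\begin{thm}[\cite{MV}]
If $k\geq 3$ and $n\geq \frac32 k$, then a triangle-free family $\hf\subset\binom{[n]}{k}$ has at most $\binom{n-1}{k-1}$ edges.
\end{thm}

Chv\'atal's generalization to simplices of every dimension was recently proved by Huang \cite{H}. In these results the extremal families are stars. It is therefore natural to ask how large a non-trivial family can be, as Hilton and Milner \cite{HM} did for Theorem \ref{thm-ekr}.

This was first studied for {\it Helly} families, those in which every intersecting subfamily is a star (see \cite{BD}). Every Helly family is triangle-free. The following construction is due to Tuza.

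\begin{example}[\cite{Tuza}]
Let $n\geq 2k$ and fix a $k$-set $T_0\subset[n]$ with $1\notin T_0$ and $2\in T_0$. Put
\[
\hht(n,k)=\{T_0\}\cup\left\{T\in\binom{[n]}{k}\colon 1\in T,\ T\cap T_0=\emptyset\right\}\cup\left\{T\in\binom{[n]}{k}\colon 1,2\in T\right\}.
\]
\end{example}

An intersecting subfamily of $\hht(n,k)$ is a star with center $2$ if it contains $T_0$, and with center $1$ if it does not. So $\hht(n,k)$ is Helly. It contains two disjoint edges, and its size is
\[
t(n,k):=\binom{n-2}{k-2}+\binom{n-k-1}{k-1}+1.
\]
Tuza \cite{Tuza} showed that it is the largest non-trivial Helly family for $n>n_0(k)$, and Cambie and Salia \cite{CS} did so for $n=2k\geq 6$. The best results so far are those of Frankl and Wang.

\begin{thm}[\cite{FW}]\label{thm-FW}
A non-trivial family $\hf\subset\binom{[n]}{k}$ satisfies $|\hf|\leq t(n,k)$ in each of the following cases:
\begin{itemize}
\item[(i)] $\hf$ is Helly, $k\geq 5$ and $n\geq 2k$;
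\item[(ii)] $\hf$ is triangle-free, $k\geq 7$ and $n\geq 12k^2$.
\end{itemize}
\end{thm}

They also noted that the non-trivial triangle-free family
\[
\ha(n,k)=\left\{F\in\binom{[n]}{k}\colon |F\cap[4]|\geq 3\right\}
\]
has more than $t(n,k)$ edges when $k\geq 7$ and $2k\leq n\leq 3k-4$. This led them to the following conjecture.

\begin{conj}[\cite{FW}]\label{conj-FW}
The bound $|\hf|\leq t(n,k)$ holds for all non-trivial triangle-free $\hf\subset\binom{[n]}{k}$ with $n\geq 3k-3\geq 6$.
\end{conj}

The family $\ha(n,k)$ is intersecting. Our main result shows that for $n\geq 2k$ only intersecting families can beat $\hht(n,k)$.

\begin{thm}\label{thm-main}
Let $k\geq 3$ and $n\geq 2k$. If $\hf\subset\binom{[n]}{k}$ is triangle-free and not intersecting, then
\begin{align}\label{ineq-main}
|\hf|\leq t(n,k),
\end{align}
with equality only if $\hf$ is isomorphic to $\hht(n,k)$.
\end{thm}

From it we obtain Conjecture \ref{conj-FW}, and also the exact answer in a range below $3k-3$.

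\begin{thm}\label{thm-main2}
Let $k\geq 3$ and let $\hf\subset\binom{[n]}{k}$ be non-trivial and triangle-free.
\begin{itemize}
\item[(i)] If $n\geq 3k-3$, then $|\hf|\leq t(n,k)$, with equality only if $\hf$ is isomorphic to $\hht(n,k)$.
\item[(ii)] If $\max\{2k,\frac52(k-1)\}\leq n\leq 3k-4$, then $|\hf|\leq\max\{|\ha(n,k)|,t(n,k)\}$.
\end{itemize}
\end{thm}

A non-trivial Helly family cannot be intersecting. So Theorem \ref{thm-main} also extends Theorem \ref{thm-FW}(i) to $k=3,4$ and settles the case of equality.

\begin{cor}
For $n\geq 2k\geq 6$, the family $\hht(n,k)$ is, up to isomorphism, the unique largest non-trivial Helly family in $\binom{[n]}{k}$.
\end{cor}

As in \cite{FW}, we use induction on $n$ and try to delete a vertex of degree at most
\[
d(n,k):=t(n,k)-t(n-1,k)=\binom{n-3}{k-3}+\binom{n-k-2}{k-2}.
\]
The difference is that we keep a pair of disjoint edges throughout the induction, and use this pair to bound degrees. The induction starts from the following extension of the result of Cambie and Salia to triangle-free families.

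\begin{prop}\label{prop-base}
Theorem \ref{thm-main} holds for $n=2k$.
\end{prop}

The induction step rests on three lemmas. We use the notation
\begin{gather*}
\hf(x)=\{F\setminus\{x\}\colon x\in F\in\hf\},\qquad \hf(\bar P)=\{F\in\hf\colon F\cap P=\emptyset\},\\
\hf(x,\bar y)=\{G\in\hf(x)\colon y\notin G\},
\end{gather*}
and write $\hf(\bar x)$ when $P=\{x\}$. The largest number of pairwise disjoint edges is denoted by $\nu(\hf)$. In all three lemmas, $k\geq 3$, $n>2k$ and $\hf\subset\binom{[n]}{k}$ is triangle-free.

\begin{lem}\label{lem-degree}
Let $P,Q\in\hf$ be disjoint and let $x\in[n]\setminus(P\cup Q)$.
\begin{itemize}
\item[(i)] At most $\binom{n-3}{k-3}$ edges contain $x$ and meet both $P$ and $Q$.
\item[(ii)] At most $d(n,k)$ edges contain $x$ and meet $Q$.
\end{itemize}
\end{lem}

By (ii), if such a vertex $x$ has degree above $d(n,k)$, then some edge through $x$ misses $Q$. This motivates a definition.

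\begin{defn}
We call $\hf$ {\it dispersed} if for every $Q\in\hf$ with $\hf(\bar Q)\neq\emptyset$, the union of the edges of $\hf(\bar Q)$ is $[n]\setminus Q$.
\end{defn}

\begin{lem}\label{lem-two}
If $\hf$ is dispersed and $\nu(\hf)=2$, then $|\hf|<t(n,k)$.
\end{lem}

\begin{lem}\label{lem-three}
Suppose that $\hf$ is dispersed, $\nu(\hf)\geq 3$, and $|\hf(x)|>d(n,k)$ for all $x\in[n]$. If \eqref{ineq-main} holds with $n-k$ in place of $n$, then $|\hf|<t(n,k)$.
\end{lem}

\section{Preliminaries and proofs of Theorems \ref{thm-main} and \ref{thm-main2}}

Besides Theorem \ref{thm-ekr} we need two published results. The first is the case of $2$-intersecting families in the theorems of Wilson and of Ahlswede and Khachatrian.

\begin{thm}[\cite{W}, \cite{AK}]\label{thm-AK}
Let $k\geq 3$ and suppose that any two edges of $\hf\subset\binom{[n]}{k}$ share at least two vertices. If $n\geq 3(k-1)$, then $|\hf|\leq\binom{n-2}{k-2}$. If $\frac52(k-1)\leq n\leq 3(k-1)$, then $|\hf|\leq|\ha(n,k)|$.
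\end{thm}

\begin{thm}[\cite{P}]\label{thm-pyber}
Let $m\geq 2r$ and $\hb,\hb'\subset\binom{[m]}{r}$. If every member of $\hb$ meets every member of $\hb'$, then $|\hb||\hb'|\leq\binom{m-1}{r-1}^2$.
\end{thm}

The {\it trace} of a set $F$ on $P$ is $F\cap P$. The following restatements of the definition will be used constantly.

\begin{fact}\label{fact-basic}
Let $\hf$ be triangle-free.
\begin{itemize}
\item[(i)] Two edges whose traces on some edge are non-empty and disjoint are themselves disjoint.
\item[(ii)] If $A,B\in\hf$ and $A\cap B=\{x\}$, then every edge meeting both $A$ and $B$ contains $x$.
\end{itemize}
\end{fact}

The next lemma is a standard weighted form of Theorem \ref{thm-ekr}.

\begin{lem}\label{lem-weight}
Let $P$ be a $k$-set, $z\in P$, and let $\hp$ be an intersecting family of non-empty subsets of $P$. Suppose that $\omega_1,\ldots,\omega_k\geq 0$ and $\omega_i\geq\omega_{k-i}$ for $1\leq i<k/2$. Then
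\[
\sum_{S\in\hp}\omega_{|S|}\leq\sum_{z\in S\subset P}\omega_{|S|}.
\]
\end{lem}

\begin{proof}
Let $p_i$ be the number of $i$-sets in $\hp$. Then $p_k\leq 1$ and $p_i+p_{k-i}\leq\binom ki$. Also $p_i\leq\binom{k-1}{i-1}$ for $i\leq k/2$, by Theorem \ref{thm-ekr}. For $1\leq i<k/2$ we get
\[
p_i\omega_i+p_{k-i}\omega_{k-i}\leq p_i(\omega_i-\omega_{k-i})+\binom ki\omega_{k-i}\leq\binom{k-1}{i-1}\omega_i+\binom{k-1}{k-i-1}\omega_{k-i}.
\]
Sum over these $i$, and add the terms for $i=k$ and, if $k$ is even, $i=k/2$.
\end{proof}

To handle equality we need to know how $\hht(n-1,k)$ can be extended.

\begin{lem}\label{lem-extend}
Let $k\geq 3$, $n>2k$, and let $\hf\subset\binom{[n]}{k}$ be triangle-free with $\hf(\bar n)=\hht(n-1,k)$. If $|\hf|\geq t(n,k)$, then $\hf$ is isomorphic to $\hht(n,k)$.
\end{lem}

\begin{proof}
Put $U=[n-1]\setminus(T_0\cup\{1\})$, so that $|U|=n-k-2\geq k-1$. Let $A$ be an edge containing $n$.

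Suppose $1,2\notin A$. Take distinct $g,g'\in A\setminus\{n\}$ and a $(k-3)$-set $E\subset[n]\setminus(A\cup\{1,2\})$. Then $A$, $\{1,2,g\}\cup E$ and $\{1,2,g'\}\cup E$ form a triangle. Hence $A$ meets $\{1,2\}$. We say that $A$ has type $j$ if $A\cap\{1,2\}=\{j\}$.

Some edge containing $\{1,2\}$ meets $T_0$ exactly in $\{2\}$. By Fact \ref{fact-basic}(ii), an edge of type 1 therefore misses $T_0$. Similarly, each $u\in U$ lies in an edge $T\subset U\cup\{1\}$, and some edge containing $\{1,2\}$ meets $T$ exactly in $\{1\}$. So an edge of type 2 misses $U$.

It follows that an edge of type 1 and an edge of type 2 would intersect exactly in $\{n\}$. They would form a triangle with any edge of $\hf(\bar n)$ containing $\{1,2\}$. So at most one type occurs.

If type 2 does not occur, then $\hf\subset\hht(n,k)$ and we are done. Otherwise
\[
d(n,k)\leq|\hf(n)|\leq\binom{n-3}{k-3}+k-1,
\]
which forces $n=2k+1$ and $|U|=k-1$. Then $\hf$ lies in a copy of $\hht(n,k)$ in which $1$ and $2$ are interchanged and $U\cup\{1\}$ plays the role of $T_0$.
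\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $k$ and use induction on $n$, starting from Proposition \ref{prop-base}. Let $n>2k$ and $|\hf|\geq t(n,k)$. We must show that $\hf$ is isomorphic to $\hht(n,k)$.

Suppose first that for some $x$ the family $\hf(\bar x)$ is not intersecting and $|\hf(x)|\leq d(n,k)$. Then $|\hf(\bar x)|\geq t(n-1,k)$. By induction $\hf(\bar x)$ is isomorphic to $\hht(n-1,k)$, and Lemma \ref{lem-extend} finishes the proof.

Suppose now that there is no such $x$. If $P,Q$ are disjoint edges, then every $x\notin P\cup Q$ has degree above $d(n,k)$. By Lemma \ref{lem-degree}(ii), such an $x$ lies in an edge of $\hf(\bar Q)$, and so do the vertices of $P$. Hence $\hf$ is dispersed, and Lemma \ref{lem-two} gives $\nu(\hf)\geq 3$. But then no $\hf(\bar x)$ is intersecting, so all degrees exceed $d(n,k)$. As $n-k\geq 2k$, the induction hypothesis and Lemma \ref{lem-three} give a contradiction.
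\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
In both parts $n\geq 2k$, so by Theorem \ref{thm-main} we may assume that $\hf$ is intersecting. If two edges met in a single vertex, then $\hf$ would be a star by Fact \ref{fact-basic}(ii). So Theorem \ref{thm-AK} applies. It gives $|\hf|\leq\binom{n-2}{k-2}<t(n,k)$ in (i), and $|\hf|\leq|\ha(n,k)|$ in (ii).
\end{proof}

\section{Proofs of Proposition \ref{prop-base} and Lemma \ref{lem-degree}}

For disjoint edges $P,Q$, let $\hm(P,Q)$ be the family of edges meeting both.

\begin{proof}[Proof of Proposition \ref{prop-base}]
Let $P,Q\in\hf$ be disjoint. They partition $[2k]$, so $\hf=\{P,Q\}\cup\hm$ with $\hm=\hm(P,Q)$. We have to show $|\hm|\leq\binom{2k-2}{k-2}$. By Fact \ref{fact-basic}(i),
\begin{equation}\label{eq-compl}
\text{two members of $\hm$ with disjoint traces on $P$, or on $Q$, are complementary.}
\end{equation}
Put $\hm_i=\{F\in\hm\colon|F\cap P|=i\}$ for $1\leq i\leq k-1$.

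Let $i<k/2$ and $N=\binom ki$. Consider the $i$-uniform families
\[
\hp=\{F\cap P\colon F\in\hm_i\},\qquad\hq=\{F\cap Q\colon F\in\hm_{k-i}\}.
\]
Neither $\hm_i$ nor $\hm_{k-i}$ contains a complementary pair, so $\hp$ and $\hq$ are intersecting by \eqref{eq-compl}. Their sizes $p$ and $q$ are thus at most $\binom{k-1}{i-1}<N/2$.

Fix $S\in\hp$ and consider the members $F\in\hm_i$ with $F\cap P=S$. If the complement of one of them is in $\hm$, then by \eqref{eq-compl} it is the only one. Otherwise \eqref{eq-compl} shows that $Q\setminus F\notin\hq$ for each of them. In both cases there are at most $N-q$ of them. Hence $|\hm_i|\leq p(N-q)$, and symmetrically $|\hm_{k-i}|\leq q(N-p)$. The sum of these bounds is strictly increasing in $p$ and $q$ for $p,q<N/2$. Therefore
\begin{equation}\label{eq-level}
|\hm_i|+|\hm_{k-i}|\leq 2\binom{k-1}{i-1}\binom{k-1}{k-i-1}.
\end{equation}

Now let $k$ be even, $i=k/2$ and $N=\binom ki\geq 6$. Split $\binom Pi$ into $N/2$ pairs $\{S,P\setminus S\}$. If both sets of a pair are traces of members of $\hm$, then by \eqref{eq-compl} exactly two members have their trace in this pair. If only one is a trace, then the members with this trace have pairwise intersecting traces on $Q$, so there are at most $N/2$ of them. Thus $|\hm_{k/2}|\leq(N/2)^2=\binom{k-1}{i-1}^2$. Altogether
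\[
|\hm|\leq\sum_{i=1}^{k-1}\binom{k-1}{i-1}\binom{k-1}{k-i-1}=\binom{2k-2}{k-2}.
\]

If equality holds, then it holds in \eqref{eq-level} for $i=1$. So $\hm_1$ has $k-1\geq 2$ members, all with the same trace $\{z\}$ on $P$. No set is complementary to two different sets, so by \eqref{eq-compl} every member of $\hm$ contains $z$. Likewise all members of $\hm$ contain some $c\in Q$. Hence $\hf$ is isomorphic to $\hht(2k,k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-degree}]
Put $R=[n]\setminus(P\cup Q\cup\{x\})$ and $s=|R|$. Let $\hp$ and $\hq$ consist of the non-empty traces of members of $\hf(x)$ on $P$ and on $Q$, respectively. Both families are intersecting by Fact \ref{fact-basic}(i). Add to $\hq$ all subsets of $Q$ that contain one of its members; it remains intersecting.

For $\varepsilon\in\{0,1\}$, let $N_\varepsilon(\hp,\hq)$ count the $(k-1)$-sets $G\subset P\cup Q\cup R$ such that $G\cap Q\in\hq$ and
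\[
G\cap P\in\hp,\qquad\text{or}\qquad\varepsilon=1\text{ and }G\cap P=\emptyset.
\]
The numbers in (i) and (ii) are at most $N_0(\hp,\hq)$ and $N_1(\hp,\hq)$, respectively. Fix $z\in P$ and $c\in Q$. Let $\hp^*$ consist of all subsets of $P$ containing $z$, and $\hq^*$ of all subsets of $Q$ containing $c$. Since
\[
N_0(\hp^*,\hq^*)=\binom{n-3}{k-3},\qquad N_1(\hp^*,\hq^*)=d(n,k),
\]
it suffices to prove $N_\varepsilon(\hp,\hq)\leq N_\varepsilon(\hp^*,\hq)\leq N_\varepsilon(\hp^*,\hq^*)$.

Let $u_j$ be the number of $j$-sets in $\hu=\{G\subset Q\cup R\colon G\cap Q\in\hq\}$, with $u_{-1}=0$. As $\hu$ is closed under taking supersets, $u_j/\binom{k+s}{j}$ is non-decreasing in $j$. Hence $u_g\leq u_h$ whenever $0\leq g\leq h$ and $g+h\leq k+s$. An $i$-set in $\hp$ contributes $\omega_i=u_{k-1-i}$ to $N_\varepsilon(\hp,\hq)$. For $1\leq i<k/2$ we have $\omega_{k-i}=u_{i-1}\leq\omega_i$. So Lemma \ref{lem-weight} gives the first inequality.

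Put $m=k-1+s$. An $i$-set in $\hq$ contributes
\[
\omega'_i=\binom{m}{k-2-i}+\varepsilon\binom{s}{k-1-i}
\]
to $N_\varepsilon(\hp^*,\hq)$. Let $1\leq i<k/2$. Then $i-1\leq k-2-i$, and these two numbers add up to less than $m$. Thus $\omega'_i\geq\binom{m}{i-1}$. By Vandermonde's identity,
\[
\binom{m}{i-1}-\binom{m}{i-2}=\sum_{j=0}^{i-1}\binom{s}{i-1-j}\left(\binom{k-1}{j}-\binom{k-1}{j-1}\right)\geq\binom{s}{i-1},
\]
because all terms of the sum are non-negative. Therefore $\omega'_i\geq\binom{m}{i-2}+\binom{s}{i-1}\geq\omega'_{k-i}$, and Lemma \ref{lem-weight} gives the second inequality.
\end{proof}

\begin{cor}\label{cor-M}
If $k\geq 3$ and $P,Q$ are disjoint edges of a triangle-free $\hf\subset\binom{[n]}{k}$, then $|\hm(P,Q)|\leq\binom{n-2}{k-2}$. Consequently
\begin{equation}\label{eq-split}
|\hf|\leq\binom{n-2}{k-2}+|\hf(\bar P)\cup\hf(\bar Q)|.
\end{equation}
\end{cor}

\begin{proof}
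The case $n=2k$ was proved above. For $n>2k$, delete a vertex outside $P\cup Q$ and use induction, Lemma \ref{lem-degree}(i) and $\binom{n-3}{k-2}+\binom{n-3}{k-3}=\binom{n-2}{k-2}$.
\end{proof}

\section{Proof of Lemma \ref{lem-two}}

Throughout this section $\hf$ is dispersed and $\nu(\hf)=2$. Put
\[
r=n-2k\geq 1,\qquad b=\binom{n-k-1}{k-1}=\binom{k+r-1}{k-1},\qquad\beta=\max_{P\in\hf}|\hf(\bar P)|.
\]
By \eqref{eq-split}, the lemma holds whenever $2\beta\leq b$.

Let $P$ be any edge for which $\hx=\hf(\bar P)$ is non-empty. Then $\hx$ is an intersecting family on $k+r$ vertices. Call a vertex $x$ of $X\in\hx$ {\it movable in $X$} if $X\setminus\{x\}$ is contained in another member $Q_x$ of $\hx$. In that case $x\notin Q_x$, so dispersedness provides an edge $Y_x$ with $x\in Y_x$ and $Y_x\cap Q_x=\emptyset$. In particular $Y_x\cap X=\{x\}$.

\begin{claim}\label{claim-movable}
Each $X\in\hx$ has at most two movable vertices. If it has two, say $x$ and $y$, then $Y_x\cap Y_y=\emptyset$, every member of $\hx$ meets $\{x,y\}$, and only $X$ contains $\{x,y\}$.
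\end{claim}

\begin{proof}
By Fact \ref{fact-basic}(i), the edges $Y_x$ belonging to different movable vertices of $X$ are disjoint. So there are at most two of them.

Let $x,y$ be movable in $X$ and let $X'\in\hx$. Then $X'$ meets $X$, and it meets $Y_x$ or $Y_y$ because $\nu(\hf)=2$. By Fact \ref{fact-basic}(ii) it contains $x$ or $y$.

Suppose that $X'\neq X$ contains both. Take $z\in X\setminus X'$ and an edge $Y$ with $z\in Y$ and $Y\cap X'=\emptyset$. The traces of $Y,Y_x,Y_y$ on $X$ are non-empty and pairwise disjoint. So these three edges are pairwise disjoint, a contradiction.
\end{proof}

\begin{claim}\label{claim-hub}
If, for some choice of $P$, some $X\in\hx$ has a movable vertex, then
\[
|\hf|\leq\binom{n-3}{k-3}+4\beta-2.
\]
\end{claim}

\begin{proof}
Let $x$ be movable in $X$, and note that $x\notin P\cup Q_x$. By Lemma \ref{lem-degree}(i), at most $\binom{n-3}{k-3}$ edges contain $x$ and meet both $P$ and $Q_x$. Every other edge misses $P$, misses $Q_x$, or avoids $x$. In the last case it misses $X$ or $Y_x$, by Fact \ref{fact-basic}(ii). So the other edges lie in
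\[
\hf(\bar P)\cup\hf(\overline{Q_x})\cup\hf(\bar X)\cup\hf(\overline{Y_x}).
\]
Each of $P$ and $Q_x$ belongs to two of these four families.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-two}]
We distinguish four cases.

\medskip
{\bf Case 1.} $r=1$.

Here $\hx$ lives on $k+1$ vertices. If $|\hx|\geq 3$, then a member of $\hx$ has two movable vertices $x,y$. The sets $Y_x\setminus\{x\}$ and $Y_y\setminus\{y\}$ are then disjoint $(k-1)$-subsets of $P$, which is impossible for $k\geq 3$. Hence $\beta\leq 2$.

On the other hand, $\hx$ covers all $k+1$ vertices. So it has two members, and there is a movable vertex. Claim \ref{claim-hub} gives $|\hf|\leq\binom{n-3}{k-3}+6$, while
\[
t(n,k)-\binom{n-3}{k-3}=\binom{2k-2}{k-2}+k+1\geq 8.
\]

\medskip
{\bf Case 2.} $r\geq 2$ and $k=3$.

If $\hx$ is not a star, then any two of its triples share two vertices, by Fact \ref{fact-basic}(ii). It follows that $\hx$ consists of the four triples of a $4$-set. Then each triple has three movable vertices, contrary to Claim \ref{claim-movable}.

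So $\hx$ is a star with some center $c$, and $\hx(c)$ is a graph on $r+2$ vertices. If $xy$ lies on a cycle of this graph, then $x$ and $y$ are both movable in $\{c,x,y\}$. So every edge of the graph meets $xy$. Hence the graph is a forest or has just the three edges of a $3$-cycle. Thus $\beta\leq r+1$, and $2\beta\leq\binom{r+2}{2}=b$.

\medskip
In the two remaining cases we give weight $1$ to each $(k-1)$-subset of $[n]\setminus P$. The total weight is
\[
\binom{k+r}{k-1}=\frac{k+r}{r+1}\,b.
\]
If a $(k-1)$-set lies in some members of $\hx$, it divides its weight equally among them; there are at most $r+1$ of them. A member with $j$ movable vertices thus receives at least
\begin{equation}\label{eq-received}
k-j+\frac{j}{r+1},\qquad\text{where }j\leq 2.
\end{equation}

\medskip
{\bf Case 3.} $r=2$ and $k\geq 4$.

If there is no movable vertex for any choice of $P$, then $\beta\leq\frac{k+2}{3k}\,b\leq b/2$ and we are done. Otherwise Claim \ref{claim-hub} applies, and \eqref{eq-received} gives $\beta\leq\frac{k+2}{3k-4}\,b\leq\frac34b$. Since
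\[
2b=k(k+1)\leq\binom{2k-1}{2}\leq\binom{2k-1}{k-2}=\binom{n-3}{k-2},
\]
we obtain $|\hf|\leq\binom{n-3}{k-3}+3b-2\leq\binom{n-2}{k-2}+b-2<t(n,k)$.

\medskip
{\bf Case 4.} $r\geq 3$ and $k\geq 4$.

Now we also use the $(k-1)$-sets that lie in no member of $\hx$. Such a set $G$ gives weight $1/\binom{k-1}{2}$ to each member that has two movable vertices, both in $G$. By Claim \ref{claim-movable}, each pair in $G$ accounts for at most one such member. So $G$ gives away at most $1$.

Let $X$ have movable vertices $x,y$. By Claim \ref{claim-movable}, the number of $(k-1)$-subsets of $[n]\setminus P$ that contain $\{x,y\}$ and lie in no member of $\hx$ is
\[
\binom{k+r-2}{k-3}-(k-2)\geq\binom{k+1}{4}-(k-2)\geq\binom{k-1}{2}.
\]
So $X$ receives at least $1$ in addition to \eqref{eq-received}. Every member of $\hx$ now has weight at least $k-1+\frac1{r+1}$, whence
\[
\beta\leq\frac{k+r}{k+(k-1)r}\,b.
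\]
The right-hand side is at most $b/2$ if $k\leq(k-3)r$. This holds unless $(k,r)=(4,3)$. In that case $b=20$ and $\beta\leq\lfloor140/13\rfloor=10$. So $2\beta\leq b$ in all cases.
\end{proof}

\section{Proof of Lemma \ref{lem-three}}

We shall use three numerical estimates, which are proved in Section 6. Let $g(v)$ be the largest size of an intersecting family of $(k-1)$-subsets of a $v$-set.

\begin{lem}\label{lem-ineq}
Let $k\geq 4$. If $3k\leq n\leq k^2$, then
\begin{equation}\label{ineq-a}
2\,t(n-k,k)\leq\binom{n-k-1}{k-1}+1.
\end{equation}
If $n>k^2$, then
\begin{equation}\label{ineq-b}
\binom{n-4}{k-3}+\binom{2k-1}{k-2}+k\leq\binom{n-k-2}{k-2}.
\end{equation}
If $n>k^2$ and $v_1,\ldots,v_s$ are positive integers, each at most $n-2k-2$ and with sum at most $n-1$, then
\begin{equation}\label{ineq-c}
\binom{n}{k-1}+(n-1)\sum_{i=1}^s g(v_i)<k\,t(n,k).
\end{equation}
\end{lem}

Let $\hf$ satisfy the hypotheses of Lemma \ref{lem-three}, and suppose for contradiction that $|\hf|\geq t(n,k)$. Fix pairwise disjoint edges $P_1,P_2,P_3$. In particular, $n\geq 3k$.

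\begin{claim}\label{claim-sep}
For every edge $Q$ and every $x\notin Q$ there is an edge $Y$ with $x\in Y$ and $Y\cap Q=\emptyset$.
\end{claim}

\begin{proof}
As $\hf$ is dispersed, we only have to rule out an edge $A$ that meets all edges. Suppose that $A$ exists, and put $\hf'=\{F\in\hf\colon\hf(\bar F)\neq\emptyset\}$.

Let $X,Q\in\hf'$ be distinct. Take $x\in X\setminus Q$ and an edge $Y$ through $x$ that misses $Q$. The edges $A,X,Y$ pairwise intersect, so they have a common vertex. It lies in $A\cap X$ but not in $Q$. Hence the members of $\hf'$ have distinct traces on $A$, and
\[
|\hf'|\leq 2^k\leq\binom{2k-1}{k-1}\leq\binom{n-k-1}{k-1}.
\]
All other edges belong to $\hm(P_1,P_2)$. Corollary \ref{cor-M} now gives $|\hf|<t(n,k)$, a contradiction.
\end{proof}

Call a $(k-1)$-set {\it unique} if it is contained in exactly one edge. Counting unique sets is a classical method for these problems \cite{BD,F81,MV}. We consider three cases.

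\medskip
{\bf Case 1.} $k=3$.

For each $c\in[n]$, the graph $\hf(c)$ has $n-1$ vertices and at least $d(n,3)+1=n-3$ edges. Let $I$ be its set of isolated vertices. Call a vertex a {\it leaf} if it has degree one, and {\it inner} if it has degree at least two. Let $K$ be the set of inner vertices. A {\it tail at $x$} is a triple $\{x,w,w'\}\in\hf(\bar c)$ in which each of $w,w'$ is either isolated or a leaf adjacent to $x$.

Every vertex $x$ with an inner neighbor $y$ has a tail. Indeed, let $q\neq x$ be another neighbor of $y$. By Claim \ref{claim-sep} there is $Y\in\hf$ that contains $x$ and misses $\{c,y,q\}$. Then $Y\cap\{c,x,y\}=\{x\}$. By Fact \ref{fact-basic}(ii), every edge of $\hf(c)$ that meets $Y$ contains $x$, so $Y$ is a tail at $x$. Moreover, tails at two adjacent inner vertices $x,x'$ are disjoint, because their traces on $\{c,x,x'\}$ are $\{x\}$ and $\{x'\}$.

\begin{claim}\label{claim-six}
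We have $|I|+|K|\geq 6$. If some component of $\hf(c)$ is a $3$-cycle, then $|I|\geq 6$.
\end{claim}

\begin{proof}
The second statement follows by taking tails at the three vertices of the component.

Since $n-3>(n-1)/2$, there is an inner vertex. If some leaf has an inner neighbor, let $x$ be such a leaf. If not, let $x$ be any neighbor of an inner vertex. In both cases $x$ has a tail and is adjacent to no leaf, so $|I|\geq 2$. The graph then has at least $n-3$ edges on at most $n-3$ non-isolated vertices, and hence contains a cycle.

Suppose that $|I|+|K|\leq 5$. Then $|I|=2$ and $K$ spans a $3$-cycle. Tails at the three vertices of $K$ are pairwise disjoint, so one of them misses $I$. It has the form $\{x,z,z'\}$, where $z,z'$ are leaves adjacent to $x\in K$. The tails at $z$ and $z'$ must be $I\cup\{z\}$ and $I\cup\{z'\}$. These three tails form a triangle, a contradiction.
\end{proof}

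Let $\lambda(c)$ be the number of leaves of $\hf(c)$, and $\tau(c)$ the number of its components that are $3$-cycles. If $\tau(c)=0$, then $\lambda(c)=n-1-|I|-|K|$. In any case $\lambda(c)+2\tau(c)\leq n-1-|I|$. So Claim \ref{claim-six} gives
\begin{equation}\label{eq-leaves}
\lambda(c)+2\tau(c)\leq n-7\qquad\text{for all }c\in[n].
\end{equation}

There are exactly $\frac12\sum_c\lambda(c)$ unique pairs, so at most this many triples of $\hf$ contain a unique pair. Let $X=\{x,y,z\}\in\hf$ contain none. For each pair in $X$, choose any other triple of $\hf$ containing it. The three chosen triples pairwise intersect, so they have a common vertex $q$, and $q\notin X$. Since the choices were arbitrary, each pair in $X$ lies in exactly two triples, both inside $X\cup\{q\}$.

The other three triples in $X\cup\{q\}$ also contain no unique pair, so the same conclusion holds for them. Hence $\{y,z,q\}$ spans a component of $\hf(x)$ that is a $3$-cycle, and similarly for $y$ and $z$. Thus $X$ gives an edge of such a component in three of the graphs $\hf(c)$. As each component has three edges, at most $\sum_c\tau(c)$ triples contain no unique pair. By \eqref{eq-leaves},
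\[
2|\hf|\leq n(n-7)<n^2-7n+18=2\,t(n,3),
\]
a contradiction.

\medskip
{\bf Case 2.} $k\geq 4$ and $n\leq k^2$.

The families $\hf(\bar P_1)$ and $\hf(\bar P_2)$ each live on $n-k$ vertices and are not intersecting. Both contain $P_3$. By the hypothesis of the lemma, \eqref{eq-split} and \eqref{ineq-a},
\[
|\hf|\leq\binom{n-2}{k-2}+2\,t(n-k,k)-1<t(n,k),
\]
a contradiction.

\medskip
{\bf Case 3.} $k\geq 4$ and $n>k^2$.

We use the counting scheme of \cite{F81,MV}, in the form given in \cite{FW}. Let $\hs$ be the family of unique sets and put $\hl_x=\hf(x)\setminus\hs$. Choose $x$ with $|\hl_x|$ maximal. Since $k|\hf|=|\hs|+\sum_y|\hl_y|$ and $|\hs|+|\hl_x|\leq\binom{n}{k-1}$, we have
\begin{equation}\label{eq-count}
k|\hf|\leq\binom{n}{k-1}+(n-1)|\hl_x|.
\end{equation}
Join two members of $\hl_x$ if they intersect. For a connected component $\hk$ of this graph, let $V(\hk)$ be the union of its members. Let $\hk^+$ consist of all members of $\hf(x)$ that meet $V(\hk)$. We recall the short proof of the following observation of Mubayi and Verstra\"{e}te.

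\begin{fact}[\cite{MV}]\label{fact-MV}
The family $\hk^+$ is intersecting.
\end{fact}

\begin{proof}
Suppose that $G_0,G_2\in\hf(x)$ both meet some $G_1\in\hl_x$. There is an edge $G_1\cup\{q\}$ with $q\neq x$. It meets both $G_0\cup\{x\}$ and $G_2\cup\{x\}$, so $G_0\cap G_2\neq\emptyset$ by Fact \ref{fact-basic}(ii).

Any two members of $\hk^+$ are linked by a sequence in which consecutive sets intersect and all intermediate sets lie in $\hk$. By the previous paragraph, a shortest such sequence has no intermediate set.
\end{proof}

\begin{claim}\label{claim-support}
Every component $\hk$ satisfies $|V(\hk)|\leq n-2k-2$.
\end{claim}

\begin{proof}
Put $V=V(\hk)$ and $W=[n]\setminus V$, so that $x\in W$. Suppose that $|W|\leq 2k+1$.

Take $G\in\hk$ and an edge $G\cup\{q\}$ with $q\neq x$. By Claim \ref{claim-sep} there is an edge $Y$ through $x$ that misses $G$. Put $E=Y\setminus\{x\}$. By Fact \ref{fact-MV} we have $E\notin\hk^+$, so $Y\subset W$. We shall find a vertex of $E$ whose degree is at most $d(n,k)$.

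Let $y\in E$, and let $F$ be an edge through $y$ that meets $V$. Then $F$ meets $Y$ and also meets $G'\cup\{x\}$ for some $G'\in\hk$. These two edges intersect exactly in $\{x\}$. Hence $x\in F$ and $F\setminus\{x\}\in\hk^+$. Writing $\hw=\hf\cap\binom Wk$, we get
\begin{equation}\label{eq-degy}
|\hf(y)|\leq|\hk^+(y)|+|\hw(y)|.
\end{equation}

Let $y,y'\in E$ be distinct. The families $\hk^+(y,\bar{y'})$ and $\hk^+(y',\bar y)$ consist of $(k-2)$-subsets of an $(n-3)$-set. By Fact \ref{fact-MV}, each member of one meets each member of the other. By Theorem \ref{thm-pyber}, one of them has at most $\binom{n-4}{k-3}$ members. At most $\binom{n-3}{k-3}$ members of $\hk^+$ contain both $y$ and $y'$. So all but at most one $y\in E$ satisfy
\begin{equation}\label{eq-light1}
|\hk^+(y)|\leq\binom{n-3}{k-3}+\binom{n-4}{k-3}.
\end{equation}

Next, all but at most one $y\in E$ satisfy
\begin{equation}\label{eq-light2}
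|\hw(y)|\leq\binom{2k-1}{k-2}+k.
\end{equation}
Indeed, suppose that some $C\in\hw$ avoids $y$. By Fact \ref{fact-basic}(ii), the members of $\hw(y)$ that meet $C$ form an intersecting family on at most $2k$ vertices. By Theorem \ref{thm-ekr} there are at most $\binom{2k-1}{k-2}$ of them. At most $k$ members of $\hw(y)$ miss $C$, so \eqref{eq-light2} holds. Thus a vertex violating \eqref{eq-light2} lies in all edges of $\hw$. Two such vertices would give $|\hw|\leq\binom{2k-1}{k-2}$, and then neither would violate \eqref{eq-light2}.

As $|E|=k-1\geq 3$, some $y\in E$ satisfies both \eqref{eq-light1} and \eqref{eq-light2}. By \eqref{eq-degy} and \eqref{ineq-b} we get $|\hf(y)|\leq d(n,k)$, contrary to the hypothesis of the lemma.
\end{proof}

The sets $V(\hk)$ are pairwise disjoint subsets of $[n]\setminus\{x\}$, and $|\hk|\leq g(|V(\hk)|)$ by Fact \ref{fact-MV}. So Claim \ref{claim-support}, \eqref{eq-count} and \eqref{ineq-c} give $|\hf|<t(n,k)$. This contradiction completes the proof of Lemma \ref{lem-three}. \qed

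\section{Proof of Lemma \ref{lem-ineq}}

Put
\[
a=\binom{n-2}{k-2},\qquad b=\binom{n-k-1}{k-1},\qquad h=\binom{n-k-2}{k-2}.
\]

\begin{proof}[Proof of \eqref{ineq-a}]
Let $m=n-2k-1\geq k-1$. We have to show that $2\binom{m}{k-1}<b-2h$. Now
\[
b-2h=\frac{n-3k+1}{k-1}\,h,\qquad\binom{m}{k-1}=\frac{n-3k+1}{k-1}\binom{m}{k-2},
\]
so this is equivalent to $h>2\binom{m}{k-2}$. For $k\geq 4$, Vandermonde's identity gives
\[
h=\binom{m+k-1}{k-2}>\binom{m}{k-2}+(k-1)\binom{m}{k-3}=\left(1+\frac{(k-1)(k-2)}{n-3k+2}\right)\binom{m}{k-2}.
\]
The last fraction is at least $1$ because $n\leq k^2$.
\end{proof}

\begin{proof}[Proof of \eqref{ineq-b}]
Since $n-k>k(k-1)$ and $n-k-2>(k+1)(k-2)$,
\[
\frac{h}{\binom{n-4}{k-3}}=\frac{n-k-2}{k-2}\prod_{i=0}^{k-4}\left(1-\frac{k-1}{n-4-i}\right)>(k+1)\left(1-\frac{k-3}{k}\right)>3.
\]
Also $n-k-2\geq 2k+3$ and $3\binom{2k-1}{k-3}\geq\binom{2k-1}{k-2}$, whence
\[
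h\geq\binom{2k+3}{k-2}\geq\binom{2k-1}{k-2}+4\binom{2k-1}{k-3}+6\geq 2\binom{2k-1}{k-2}+2k.
\]
So the left-hand side of \eqref{ineq-b} is at most $h/3+h/2$.
\end{proof}

\begin{proof}[Proof of \eqref{ineq-c}]
Put $\ell=\sum_ig(v_i)$ and $m=n-2k-2$. Let $\varphi$ be a non-decreasing convex function on the non-negative integers with $\varphi(0)=0$ and $g\leq\varphi$. We have $v_i\leq m$ and $\sum_iv_i\leq m+(2k+1)$. So convexity yields
\begin{equation}\label{eq-convex}
\ell\leq\varphi(m)+\varphi(2k+1)\qquad\text{provided that }m\geq 2k+1.
\end{equation}

First let $k\geq 5$, so that $m\geq 2k+1$. We may take $\varphi(v)=\binom{v}{k-2}$. Indeed, Theorem \ref{thm-ekr} applies for $v\geq 2k-2$, and $\binom{v}{k-1}\leq\binom{v}{k-2}$ for $v\leq 2k-3$. Since
\[
\binom{2k+1}{k-2}=\frac{k+4}{k-2}\binom{2k+1}{k-3}\leq 3\binom{m}{k-3},
\]
\eqref{eq-convex} gives $\ell\leq\binom{m+3}{k-2}=\binom{n-2k+1}{k-2}$.

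The numbers $n-2k+1-i$ with $0\leq i\leq k-3$ have average at most $n-2k$. By the inequality between arithmetic and harmonic means, and since $(k-2)^2\geq 2k-1$,
\[
\frac{\binom{n-k-1}{k-2}}{\binom{n-2k+1}{k-2}}=\prod_{i=0}^{k-3}\left(1+\frac{k-2}{n-2k+1-i}\right)\geq 1+\frac{(k-2)^2}{n-2k}\geq\frac{n-1}{n-2k}.
\]
Hence
\begin{equation}\label{eq-ell}
(n-1)\ell\leq(n-2k)\binom{n-k-1}{k-2}=(k-1)b-\binom{n-k-1}{k-2}.
\end{equation}
On the other hand,
\[
\binom{n}{k-1}=b+\binom{n-k-1}{k-2}+\sum_{j=1}^{k}\binom{n-j}{k-2}.
\]
In the last sum, the term with $j=1$ exceeds $a$ by $\binom{n-2}{k-3}\leq 2\binom{n-3}{k-3}$. The term with $j=2$ equals $a$, and each later term is at most $a-\binom{n-3}{k-3}$. So this sum is at most $ka$. Adding \eqref{eq-ell}, we obtain
\[
\binom{n}{k-1}+(n-1)\ell\leq k(a+b)<k\,t(n,k).
\]

Now let $k=4$, so that $n\geq 17$ and $m=n-10$. Inequality \eqref{ineq-c} becomes
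\begin{equation}\label{eq-four}
2(n-1)\ell<n^3-19n^2+122n-248.
\end{equation}
Take $\varphi(0)=0$ and $\varphi(v)=\max\{2v,\binom{v-1}{2}\}$ for $v\geq 1$. This function is convex. It bounds $g$, by Theorem \ref{thm-ekr} for $v\geq 6$ and because $\binom v3\leq 2v$ for $v\leq 5$.

For $n\geq 19$, \eqref{eq-convex} gives $\ell\leq\binom{n-11}{2}+28$. The right-hand side of \eqref{eq-four} then exceeds the left-hand side by at least $5n^2-89n-60>0$.

For $n=17$ and $n=18$ we use that $\varphi(v)/v$ is non-decreasing. Thus $\ell\leq\lfloor(n-1)\varphi(m)/m\rfloor$, which equals $34$ and $44$, respectively. Then \eqref{eq-four} follows from $1088<1248$ and $1496<1624$.
\end{proof}

\section{Concluding remarks}

The assumption $k\geq 3$ cannot be dropped, as complete bipartite graphs show.

Let $M_3(n,k)$ be the largest size of a non-trivial family in $\binom{[n]}{k}$ in which any three edges have a common vertex. By Theorem \ref{thm-main}, for all $n\geq 2k\geq 6$ the largest non-trivial triangle-free family has exactly
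\[
\max\{t(n,k),\,M_3(n,k)\}
\]
edges. Theorem \ref{thm-main2} evaluates this maximum except when $2k\leq n<\frac52(k-1)$, and we have not determined $M_3(n,k)$ in that range. Tokushige \cite{Tok} proved that $M_3(n,k)=|\ha(n,k)|$ when $\frac25+\epsilon<\frac kn<\frac12-\epsilon$ and $n>n_0(\epsilon)$. Together with Theorem \ref{thm-main}, this settles the triangle-free problem for those parameters too. His result suggests the following complete answer for $n\geq 2k$.

\begin{conj}
For all $n\geq 2k\geq 6$, every non-trivial triangle-free family in $\binom{[n]}{k}$ has at most $\max\{|\ha(n,k)|,t(n,k)\}$ edges.
\end{conj}

\end{document}
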